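# Bound members of the pentaquark antidecuplet in the flavour-spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pentaquark antidecuplet is re-examined in the constituent quark model with a flavour-spin interaction. We prove that the five-body Hamiltonian has a positive parity $uudd\bar Q$ bound state for every antiquark mass from $m_u$ upwards. This includes $\Theta^+$ and its non-strange partner $uudd\bar d$. No mass shift and no additional interaction are introduced. The proof combines an upper bound on the pentaquark energy with a lower bound on the dissociation threshold, and guarantees a binding of more than 20 MeV. With the published three-body nucleon mass, the binding of $\Theta^+$ is at least about 100 MeV. The variational energies of all six isomultiplets of the antidecuplet and the octet partners that mix with it are lowered by 70–80 MeV. The $uudd\bar b$ state stays bound when a quark-antiquark spin-spin force fitted to the $B^*-B$ splitting is added.

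## 1. Introduction

The $\Theta^+(1540)$ signal [1], anticipated in the chiral soliton model [2], and the $\Xi^{--}(1862)$ signal [3] were not confirmed by later experiments. Hidden-charm pentaquarks, in contrast, are now established [4]. A search for weakly decaying pentaquarks with a single $b$ quark or antiquark gave upper limits only [5]. To use such information one must know which pentaquarks a given quark Hamiltonian really binds.

Models with a colour-spin interaction have been treated by large five-body calculations. These find no low-lying $uudd\bar s$ resonance [6] and no bound $uuds\bar Q$ state [7]. A recent survey of 387 negative parity channels finds only shallow molecules, none of them in the $uudd\bar s$ system [8].

The flavour-spin model [9,10] favours positive parity. In this model Stancu [11] found $uudd\bar c$ and $uudd\bar b$ at 76 and 96 MeV below a threshold that was itself calculated variationally, and asked for better solutions. Stancu and Riska [12], using the measured kaon masses, concluded that a stable $uudd\bar s$ requires an additional quark-antiquark force. The whole antidecuplet was then calculated in Ref. [13]. There 510 MeV was subtracted from every energy in order to fit $\Theta^+$, which put $\Xi^{--}$ near 1960 MeV.

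These flavour-spin results do not establish that any of the states exists. A difference of two upper bounds does not bound a binding energy. Moreover, a variational energy lying above threshold need not correspond to any level.

Here we settle the question for the systems with a $uudd$ core, using the Hamiltonian of Ref. [13]. Let $E_T$ be the exact nucleon plus meson threshold of that Hamiltonian, and $m_5$ the antiquark mass. We prove that **there is a normalizable $uudd\bar Q$ eigenstate, with four-quark isospin 0 and $J^P=1/2^+,\,3/2^+$, whose energy $E_0$ satisfies**

$$
E_T-E_0>20\ \text{MeV}\quad (m_5\ge m_u),\qquad E_T-E_0>55\ \text{MeV}\quad (m_5\ge 10\,m_u). \tag{1}
$$

To our knowledge no proof of binding has been given before for a light pentaquark in a model fitted to the baryon spectrum. Every number in the proof follows from a closed formula or a short power series.

## 2. The Hamiltonian

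In the rest frame the Hamiltonian is [10,13]

$$
H=\sum_i m_i+T+V_c+V_\chi,\qquad T=\sum_i\frac{\vec p_i^{\;2}}{2m_i},\qquad V_c=-\frac38\,C\sum_{i<j}\lambda_i^c\cdot\lambda_j^c\;r_{ij}. \tag{2}
$$

The quarks are labelled 1 to 4 and the antiquark 5. The hyperfine term acts between quarks only:

$$
V_\chi=\sum_{i<j\le4}\Big\{V_\pi\sum_{F=1}^3\lambda_i^F\lambda_j^F+V_K\sum_{F=4}^7\lambda_i^F\lambda_j^F+V_\eta\,\lambda_i^8\lambda_j^8+\tfrac23V_{\eta'}\Big\}\,\vec\sigma_i\cdot\vec\sigma_j , \tag{3}
$$

$$
V_\gamma(r)=g_\gamma\frac{m^2}{m_im_j}\Big[G\,\theta(r-r_0)\,\mu_\gamma^2\frac{e^{-\mu_\gamma r}}{r}-Df(r)\Big],\qquad f(r)=e^{-\alpha^2(r-r_0)^2}. \tag{4}
$$

The parameters are those of Ref. [13]:

- $m=m_{u,d}=340$ MeV and $m_s=440$ MeV;
- $r_0=0.43$ fm, $\alpha=2.91\ \text{fm}^{-1}$ and $C=0.474\ \text{fm}^{-2}$;
- $\mu_{\pi,K,\eta,\eta'}=139,\ 495,\ 547,\ 958$ MeV;
- $g_\pi=g_K=g_\eta=1$ and $g_{\eta'}=1.8$.

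With $\hbar c=197.327$ MeV fm one has $C=93.533$ MeV/fm and

$$
T_0\equiv\frac{\hbar^2}{m}=114.523\ \text{MeV fm}^2,\quad G=\frac{0.67\,\hbar^3}{12m^2}=3.71104\ \text{MeV fm}^3,\quad D=\frac{4\alpha^3G}{\sqrt\pi}=206.376\ \text{MeV}.
$$

We write $\nu=m/m_5$ and $\xi=m/m_s$, and denote by $\kappa$ the average of $m/m_i$ over the four quarks. All five-body states are colour singlets.

## 3. The wave function Ansatz

We keep the symmetry structure of Refs. [11,13]. The flavour-spin function $\chi$ of the four quarks is $[22]_F[22]_S[4]_{FS}$. It is totally symmetric and has spin zero. The orbital-colour function must then be totally antisymmetric, and it is useful to write it explicitly.

Let $c_4$ be the normalized colour state $(123)_{\bf 1}(45)_{\bf 1}$. For $k=1,2,3$ put $c_k=-P_{k4}c_4$, where $P_{k4}$ exchanges two colours. These vectors span the three-dimensional singlet space and obey

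$$
c_k\cdot c_l=-\tfrac13\quad(k\ne l),\qquad \sum_k c_k=0,\qquad P\,c_k=\text{sgn}(P)\,c_{P(k)}. \tag{5}
$$

With $\vec R=\frac14\sum_{k\le4}\vec r_k$ and a unit vector $\vec e$, the function

$$
\omega=\sum_{k=1}^4c_k\;\vec e\cdot(\vec r_k-\vec R)
$$

is totally antisymmetric and carries $L=1$. Including the intrinsic parity of the antiquark, the total parity is positive.

We use the coordinates

$$
\vec x=\vec r_1-\vec r_2,\quad \vec y=\frac{\vec r_1+\vec r_2-2\vec r_3}{\sqrt3},\quad \vec z=\frac{\vec r_1+\vec r_2+\vec r_3-3\vec r_4}{\sqrt6},\quad \vec s=\vec r_5-\vec R,
$$

and $\rho^2=x^2+y^2+z^2=2\sum_{k\le4}(\vec r_k-\vec R)^2$. The normalized functions

$$
\Psi_q=N_q\;\chi\;\omega\;\exp\Big(-\frac{q\rho^2}{2}-\frac{s^2}{4b^2}\Big) \tag{6}
$$

are those of Ref. [13]. Our trial function is the superposition

$$
\Psi=\Psi_{q_1}+c\,\Psi_{q_2},\qquad q_1=3.6\ \text{fm}^{-2},\quad q_2=1.6\ \text{fm}^{-2}. \tag{7}
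$$

The second term supplies the tail that a single Gaussian lacks.

## 4. Matrix elements

The colour and orbital parts of $\omega$ are correlated, so they have to be integrated together. One has

$$
-\tfrac38\lambda_1^c\cdot\lambda_2^c=1-\tfrac32\Pi_{12},\qquad -\tfrac38\lambda_4^c\cdot\lambda_5^c=\tfrac94\Pi_{45}-\tfrac14 .
$$

Here $\Pi_{12}$ is the sextet projector, which projects on $c_1-c_2$. The singlet projector $\Pi_{45}$ projects on $c_4$.

By rotational invariance we may sum over three orthogonal directions $\vec e$. Equation (5) gives $c_k\cdot\omega=\frac43\,\vec e\cdot(\vec r_k-\vec R)$, and hence

$$
\sum_{\vec e}\omega\cdot\omega=\tfrac23\rho^2,\qquad \sum_{\vec e}\omega\cdot\Pi_{12}\,\omega=\tfrac23x^2,\qquad \sum_{\vec e}\omega\cdot\Pi_{45}\,\omega=\tfrac23z^2. \tag{8}
$$

Put $a^2=1/(2q)$ and $d^2=b^2+3a^2/8$. The averages over the squared Gaussian of Eq. (6) are

$$
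\overline{\rho^2}=9a^2,\quad \overline{x}=\sqrt{\tfrac8\pi}\,a,\quad \overline{x^3}=4a^2\,\overline x,\quad \overline{r_{45}}=\sqrt{\tfrac8\pi}\,d,\quad \overline{z^2r_{45}}=\sqrt{\tfrac8\pi}\Big(3a^2d+\frac{3a^4}{8d}\Big).
$$

The six quark-quark pairs and the four quark-antiquark pairs then give

$$
V_c(q)=\frac{C}{9a^2}\Big[6\,\overline{x\,(\rho^2-\tfrac32x^2)}+\overline{r_{45}\,(9z^2-\rho^2)}\Big]=C\sqrt{\frac8\pi}\,\Big(\frac83\,a+2d+\frac{a^2}{3d}\Big). \tag{9}
$$

Averaging the colour factors separately, as in Ref. [11], would give $10/3$ and $1/12$ in place of $8/3$ and $1/3$. At the $\Theta^+$ parameters of Ref. [13] this overestimates the energy by 34 MeV.

In the $uudd$ system each pair has isospin and spin $(I,S)=(0,0)$ or $(1,1)$, with equal probability. The corresponding hyperfine potentials are

$$
W_0=9V_\pi-V_\eta-2V_{\eta'},\qquad W_1=V_\pi+\tfrac13V_\eta+\tfrac23V_{\eta'}, \tag{10}
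$$

and the six pairs contribute $3(W_0+W_1)$. For the strange systems we take the flavour-spin coefficients from Table 1 of Ref. [13]. In terms of the radial averages $v_\gamma$ of Eq. (4) at $m_i=m_j=m$,

$$
\begin{aligned}
V_\chi(uudd)&=30v_\pi-2v_\eta-4v_{\eta'},\\
V_\chi(uuds)&=15v_\pi+12\xi v_K+(2\xi-1)v_\eta-2(1+\xi)v_{\eta'},\\
V_\chi(ddss)&=v_\pi+20\xi v_K+\tfrac13(1+16\xi+4\xi^2)v_\eta+\tfrac23(1-8\xi+\xi^2)v_{\eta'} .
\end{aligned} \tag{11}
$$

The last line also applies to $uuss$. By Eq. (8) the distribution of a quark-quark distance is

$$
p_q(r)=4\pi\Big(\frac q\pi\Big)^{3/2}r^2e^{-qr^2}\Big(\frac23+\frac29qr^2\Big).
$$

Therefore $v_\gamma=g_\gamma(GY_\gamma-DF)$, where

$$
F=\int_0^\infty p_q\,f\,dr,\qquad Y_\gamma=\mu_\gamma^2\int_{r_0}^\infty p_q\,\frac{e^{-\mu_\gamma r}}{r}\,dr .
$$

These integrals are given in closed form in the Appendix.

The product $\Psi_{q_1}\Psi_{q_2}$ has the shape of $\Psi_{\bar q}^2$, with $\bar q=(q_1+q_2)/2=2.6\ \text{fm}^{-2}$. An off-diagonal potential matrix element is thus the diagonal one at $\bar q$, multiplied by the overlap

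$$
\mathcal S=\big(\sqrt{q_1q_2}/\bar q\big)^{11/2}=(12/13)^{11/2}=0.64389 .
$$

The kinetic matrix element between $\Psi_q$ and $\Psi_{q'}$, divided by their overlap, is

$$
\kappa\,T_4+\frac{3T_0}{8b^2}\Big(\frac\kappa4+\nu\Big),\qquad T_4=11\,T_0\,\frac{qq'}{q+q'} . \tag{12}
$$

Each term $X$ of the Hamiltonian therefore has the expectation value

$$
\langle X\rangle=\frac{X_{11}+2c\,\mathcal S\,X_{12}+c^2X_{22}}{1+2c\,\mathcal S+c^2}, \tag{13}
$$

with the entries of Table 1.

**Table 1.** Radial integrals ($Y_\gamma$ in fm$^{-3}$) and matrix elements divided by the overlap (MeV).

| | 11 ($q=3.6$) | 12 ($\bar q=2.6$) | 22 ($q=1.6$) |
|---|---|---|---|
| $F$ | 0.57416 | 0.44974 | 0.28310 |
| $Y_\pi$ | 0.3506 | 0.3280 | 0.2711 |
| $Y_K$ | 1.4028 | 1.2034 | 0.8561 |
| $Y_\eta$ | 1.4580 | 1.2391 | 0.8684 |
| $Y_{\eta'}$ | 1.3155 | 1.0577 | 0.6825 |
| $T_4$ | 2267.6 | 1395.4 | 1007.8 |
| $V_c$ ($b^2=0.5\ \text{fm}^2$) | 379.4 | 413.0 | 476.8 |
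| $V_c$ ($b^2=0.25\ \text{fm}^2$) | 325.0 | 360.8 | 429.1 |
| $V_\chi(uudd)$ | −2471.6 | −1931.5 | −1209.8 |
| $V_\chi(uuds)$ | −2145.0 | −1674.0 | −1047.0 |
| $V_\chi(ddss)$ | −1836.7 | −1431.1 | −893.6 |

For $uudd\bar Q$ we take $c=0.7$. This gives $\langle T_4\rangle=1680.7$ MeV and $\langle V_\chi\rangle=-2009.5$ MeV. The two values of $b$ give $\langle V_c\rangle=412.0$ and $359.8$ MeV. Rounding upwards, we obtain

$$
\langle H\rangle-4m-m_5\;\le\;
\begin{cases}
(105.0+85.9\,\nu)\ \text{MeV}, & b^2=0.5\ \text{fm}^2,\\
(74.2+171.8\,\nu)\ \text{MeV}, & b^2=0.25\ \text{fm}^2 .
\end{cases} \tag{14}
$$

## 5. The threshold

For $uudd\bar Q$ the threshold is $E_T=M_N+M_0$. Here $M_N$ is the exact lowest energy of three non-strange quarks in a colour singlet, and $M_0$ is that of the $q\bar Q$ meson.

We first check that the continuum does not begin below $E_T$. This needs an argument, because $V_c$ grows with distance and has both signs (see Ref. [15] for the difficulties of such potentials).

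Let $t_i$ be the colour generators, $t_i=\lambda_i^c/2$. On singlets $V_c=-\frac34C\sum_{i,j}t_i\cdot t_j\,r_{ij}$. We compare it with the screened potential

$$
V_\Lambda=\tfrac34C\Lambda\sum_{i,j}t_i\cdot t_j\,e^{-r_{ij}/\Lambda}, \tag{15}
$$

where the terms $i=j$ are included. The colour density $\varrho(\vec k)=\sum_jt_je^{i\vec k\cdot\vec r_j}$ vanishes on singlets at $\vec k=0$. Fourier transformation therefore gives

$$
V_c-V_\Lambda=6\pi C\int\frac{d^3k}{(2\pi)^3}\Big[\frac1{k^4}-\frac1{(k^2+\Lambda^{-2})^2}\Big]\,\varrho^\dagger(\vec k)\cdot\varrho(\vec k)\;\ge\;0 . \tag{16}
$$

Let $H_\Lambda$ be the Hamiltonian with $V_\Lambda$ in place of $V_c$. By the min-max principle, the essential spectrum of $H$ starts no lower than that of $H_\Lambda$.

Apart from a constant, $H_\Lambda$ contains only bounded pair potentials that vanish at infinity. The Hunziker–van Winter–Zhislin theorem [16] then says that its essential spectrum starts no lower than the least energy of two non-interacting clusters. The proof in Ref. [16] uses scalar localization functions, symmetric within each cluster, so it also applies with colour, spin, isospin and the Pauli principle. The two clusters are either both coloured or both singlets.

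*Coloured clusters.* Throw planes into space according to an isotropic Poisson process, such that a segment of length $r$ is cut by $r/\Lambda$ planes on average [17]. Then $e^{-r_{ij}/\Lambda}$ is the probability that particles $i$ and $j$ lie in the same cell. For a non-singlet cluster $A$ of $n\le4$ particles, the Cauchy–Schwarz inequality gives

$$
\sum_{i,j\in A}t_i\cdot t_j\,e^{-r_{ij}/\Lambda}=\mathbb E\sum_{\rm cells}\Big(\sum_{i\in A\cap{\rm cell}}t_i\Big)^2\ge\frac1n\Big(\sum_{i\in A}t_i\Big)^2\ge\frac13 .
$$

Each coloured cluster thus has a colour energy of at least $C\Lambda/4$. Since $V_\chi$ is bounded, these thresholds go to infinity with $\Lambda$.

*Singlet clusters.* The only possibility is $q^3+q\bar Q$. The colour potentials are $C\Lambda(1-e^{-r/\Lambda})$ for each pair in the baryon, and twice this in the meson. They increase to the linear potentials as $\Lambda\to\infty$. The ground states have bounded kinetic energy and remain uniformly localized, so by compactness their energies tend to $M_N$ and $M_0$.

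Letting $\Lambda\to\infty$, we conclude that the spectrum of $H$ below $E_T$ is discrete.

It remains to bound $E_T$ from below. The meson has the potential $2Cr$, so its mass is fixed by the first zero of the Airy function:

$$
M_0-m-m_5=2.33811\,\big[2C^2T_0(1+\nu)\big]^{1/3}=294.77\,(1+\nu)^{1/3}\ \text{MeV}. \tag{17}
$$

For the nucleon we use the decomposition of Hall and Post [14],

$$
H(q^3)=3m+\sum_{i<j}h_{ij},\qquad h=-k\nabla^2+Cr+V_\chi(r),\qquad k=\tfrac23T_0 ,
$$

and treat the two values of the pair isospin separately. The Appendix proves

$$
h\ge e_0=-165\ \text{MeV}\quad(I=0),\qquad h\ge e_1=60\ \text{MeV}\quad(I=1). \tag{18}
$$

The number of isoscalar pairs is the operator $\sum_{i<j}(1-\vec\tau_i\cdot\vec\tau_j)/4$. It equals $3/2$ for total isospin $1/2$ and $0$ for total isospin $3/2$, whatever the orbital wave function. Hence

$$
M_N\ge3m+\tfrac32(e_0+e_1)=3m-157.5\ \text{MeV}=862.5\ \text{MeV}. \tag{19}
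$$

## 6. Results and discussion

The first line of Eq. (14), with Eqs. (17) and (19), gives

$$
E_T-\langle H\rangle\ge\big[-157.5+294.7\,(1+\nu)^{1/3}-105.0-85.9\,\nu\big]\ \text{MeV}. \tag{20}
$$

The right-hand side is concave in $\nu$. It equals 32.2 MeV at $\nu=0$ and 22.9 MeV at $\nu=1$, so it exceeds 20 MeV on the whole interval. The second line of Eq. (14) gives in the same way 63.0 MeV at $\nu=0$ and 55.3 MeV at $\nu=0.1$.

The Hamiltonian conserves parity, $L$, and the spin and isospin of the four quarks. In the sector containing $\Psi$, the bottom of the spectrum is at most $\langle H\rangle<E_T$. By Section 5 it is a discrete eigenvalue. Coupling $L=1$ to the antiquark spin gives the degenerate pair $J^P=1/2^+,3/2^+$. This proves Eq. (1).

Table 2 lists the variational energies. We take $c=0.7$, $1$ and $1.3$ for zero, one and two strange quarks respectively. For light antiquarks $b^2=0.5\ \text{fm}^2$. For the heavy ones $b^2=0.25\ \text{fm}^2$, with $m_c=1350$ MeV and $m_b=4660$ MeV as in Ref. [11].

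**Table 2.** Expectation values and energies (MeV). The earlier energies are from Ref. [13], before the subtraction of 510 MeV, and from Ref. [11] for $\bar c$ and $\bar b$. The thresholds use Eq. (17), suitably rescaled for a strange quark, together with the Faddeev value $M_N=939$ MeV [10] or the variational value $M_\Sigma\le1235$ MeV [11].

| System | $\langle T\rangle$ | $\langle V_c\rangle$ | $\langle V_\chi\rangle$ | $\langle H\rangle$ | Earlier | Threshold |
|---|---|---|---|---|---|---|
| $uudd\bar d$ | 1788.1 | 412.0 | −2009.5 | **1891** | 1962 | 1990 |
| $uudd\bar s$ ($\Theta^+$) | 1768.5 | 412.0 | −2009.5 | **1971** | 2050 | 2076 |
| $uuds\bar d$ | 1561.3 | 422.2 | −1626.6 | 2157 | 2233 | 2076 |
| $uuds\bar s$ | 1541.8 | 422.2 | −1626.6 | 2237 | 2310 | 2160 |
| $ddss\bar u$ ($\Xi^{--}$) | 1385.9 | 430.0 | −1315.9 | 2400 | 2472 | ≤ 2372 |
| $uuss\bar s$ | 1366.3 | 430.0 | −1315.9 | 2480 | 2552 | ≤ 2456 |
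| $uudd\bar c$ | 1766.9 | 359.8 | −2009.5 | **2827** | 2895 | 2947 |
| $uudd\bar b$ | 1736.2 | 359.8 | −2009.5 | **6107** | 6176 | 6241 |

All six light energies are lower than in Ref. [13], by 71 to 79 MeV. For $\Theta^+$, 34 MeV of the gain comes from Eq. (9), about 30 MeV from the second Gaussian and about 5 MeV from the choice of $b$. The remainder, about 10 MeV, is a difference in the value of the hyperfine integral. Since $H$ conserves each flavour, these six states are the ideally mixed combinations of octet and antidecuplet, as found numerically in Refs. [13,18].

With the Faddeev nucleon mass, the binding energies are at least about 100, 105, 120 and 134 MeV for $\bar d$, $\bar s$, $\bar c$ and $\bar b$. Reference [10] smoothed the step in Eq. (4), so these four figures are uncertain by several MeV. Equation (1) does not depend on them.

The four systems containing strange quarks remain above threshold. In each of them the spectrum extends at least down to the threshold, because the colour force between two distant singlets has zero expectation value. Our $\Xi^{--}-\Theta^+$ difference, 429 MeV, is close to the 422 MeV of Ref. [13]. Neither number, however, has been shown to be the spacing of two levels.

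The binding of $\Theta^+$ does not conflict with Ref. [12], where the five-body energy was compared with the measured spin-averaged kaon mass of 794 MeV. The $q\bar s$ meson of the Hamiltonian (2) weighs 1137 MeV. A constant added for each antiquark to repair this moves the pentaquark and its threshold equally, and leaves Eq. (1) unchanged.

A spin-dependent quark-antiquark force does affect the binding. Consider

$$
V'=\sum_{i\le4}v(r_{i5})\,\vec\sigma_i\cdot\vec\sigma_5 ,
$$

where $v\ge0$ is bounded, vanishes at infinity and is otherwise arbitrary. Each term may also carry the factor $-\frac3{16}\lambda_i^c\cdot\lambda_5^c$.

Because $\chi$ has spin zero, $\langle V'\rangle=0$, as noted in Ref. [12]. Such a force therefore gives no first-order contribution to the 510 MeV shift of Ref. [13]. It does split the meson into a pseudoscalar and a vector, with $M_P\le M_0\le M_V$. The argument of Section 5 still applies, now with the threshold $M_N+M_P$. For $m_5\ge10\,m$ we find

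$$
M_N+M_P-\langle H+V'\rangle\ \ge\ E_T-\langle H\rangle-(M_V-M_P)\ >\ 55\ \text{MeV}-(M_V-M_P). \tag{21}
$$

The measured $B^*-B$ splitting is 45 MeV [19]. Thus $uudd\bar b$ is stable against strong decay for every force $V'$ that reproduces this splitting. This is the kind of state sought in Ref. [5]. The $K^*-K$ splitting is too large for the same argument, so Eq. (1) does not imply a stable $\Theta^+$ in nature.

## 7. Conclusions

We have proved that the flavour-spin Hamiltonian used for the antidecuplet binds a positive parity $uudd\bar Q$ pentaquark for every $m_5\ge m_u$. In particular $\Theta^+$ and $uudd\bar d$ are true eigenstates, lying below the exact threshold of the model. The result needs neither a fitted shift nor a numerical solution of the three-body problem. For $uudd\bar b$ it survives the inclusion of the meson hyperfine splitting.

Two questions remain open. We have improved the variational energy of $\Xi^{--}$ and of the other members containing strange quarks, but have not decided whether they are bound. We have also not proved that the positive parity level lies below all negative parity ones.

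## Appendix

**Radial integrals.** The quantities $F$ and $Y_\gamma$ are linear combinations of $I_n=\int_{r_1}^\infty r^ne^{-Ar^2+2Br}dr$. For $F$ one takes $r_1=0$, $A=q+\alpha^2$ and $B=\alpha^2r_0$. For $Y_\gamma$ one takes $r_1=r_0$, $A=q$ and $B=-\mu_\gamma/2$. They follow from

$$
I_0=\frac12\sqrt{\frac\pi A}\;e^{B^2/A}\,\text{erfc}\Big(\sqrt A\,r_1-\frac B{\sqrt A}\Big),\qquad 2AI_{n+1}=2BI_n+nI_{n-1}+r_1^n\,e^{-Ar_1^2+2Br_1}.
$$

**Proof of Eq. (18).** The operator $h$ conserves the isospin and spin of the pair, so there are four channels.

In the channels $(I,S)=(0,1)$ and $(1,0)$ the hyperfine potentials are $-3V_\pi+\frac13V_\eta+\frac23V_{\eta'}$ and $-3W_1$. Their Gaussian parts are repulsive. Their Yukawa parts are everywhere above $-10$ MeV and $-121$ MeV respectively. Since $-k\nabla^2+Cr\ge2.338\,(kC^2)^{1/3}>204$ MeV, one has $h>83$ MeV in both channels.

In the channels $(0,0)$ and $(1,1)$ the full potentials are

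$$
U_I=Cr-D_If+Z_I,\qquad D_0=\tfrac{22}5D,\qquad D_1=\tfrac{38}{15}D,
$$

where $Z_I$ is the Yukawa part of $W_I$. We construct a potential $\tilde U_I\le U_I$ by three replacements.

1. The function $f$ is convex in the variable $(r-r_0)^2$. We replace it by the interpolation, linear in that variable, of the upper values $\tilde f$ in Table 3. For $r\ge1.13$ fm we replace it by $0.016$.

2. The function $Z_0$ is concave between $0.43$ and $0.86$ fm. Indeed $(e^{-\mu r}/r)''=e^{-\mu r}(\mu^2r^2+2\mu r+2)/r^3$, and there the $\eta'$ term exceeds the $\pi$ term by more than a factor of four. At $r=0.43,\ 0.63,\ 0.75,\ 0.86$ fm its values are $-82.5,\ -14.5,\ -2.7,\ 1.8$ MeV. It stays positive beyond $0.86$ fm, because $re^{\mu_\pi r}Z_0$ increases. We replace it by the broken line through $-83,\ -15,\ -3,\ 0$ MeV at these four points, and by zero elsewhere.

3. The function $Z_1$ is positive and decreasing for $r>r_0$. It equals $12.3,\ 6.7,\ 4.06$ MeV at $0.63,\ 0.75,\ 0.86$ fm. We replace it by $12,\ 6,\ 4$ MeV on the same three intervals, and by zero elsewhere.

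Let $u_I$ be the solution of

$$
k\,u_I''=(\tilde U_I-e_I)\,u_I,\qquad u_I(0)=0,\quad u_I'(0)=1 .
$$

It suffices to show that $u_I>0$ for all $r>0$. In that case every reduced radial function $\phi$ satisfies

$$
\int\big[k\phi'^2+(U_I-e_I)\phi^2\big]dr\ \ge\ k\int u_I^2\,\big[(\phi/u_I)'\big]^2dr\ \ge0,
$$

and a centrifugal term can only increase the left-hand side.

On an interval of Table 3 that starts at $r_j$ and has length $l$, put $\tau=(r-r_j)/l$. Then $l^2(\tilde U_I-e_I)/k=Q_0+Q_1\tau+Q_2\tau^2$, and $u_I=\sum_n\gamma_n\tau^n$ with

$$
(n+1)(n+2)\,\gamma_{n+2}=Q_0\gamma_n+Q_1\gamma_{n-1}+Q_2\gamma_{n-2}.
$$

On every interval all $|Q_i|<0.42$, and the terms beyond $n=10$ do not affect the digits shown.

**Table 3.** Upper values of $f$, and the solutions $u_I$ (in fm) with their derivatives.

| $r$ (fm) | $\tilde f$ | $u_0$ | $u_0'$ | $u_1$ | $u_1'$ |
|---|---|---|---|---|---|
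| 0 | 0.209 | 0 | 1 | 0 | 1 |
| 0.11 | 0.421 | 0.1096 | 0.9881 | 0.1094 | 0.9811 |
| 0.23 | 0.713 | 0.2238 | 0.8936 | 0.2225 | 0.8882 |
| 0.43 | 1 | 0.3594 | 0.3946 | 0.3650 | 0.4889 |
| 0.63 | 0.713 | 0.3686 | −0.2489 | 0.4120 | 0.0008 |
| 0.75 | 0.421 | 0.3268 | −0.4178 | 0.3997 | −0.1865 |
| 0.86 | 0.209 | 0.2787 | −0.4416 | 0.3740 | −0.2696 |
| 0.98 | 0.078 | 0.2280 | −0.3954 | 0.3395 | −0.2982 |
| 1.13 | 0.016 | 0.1751 | −0.3094 | 0.2950 | −0.2902 |

Everywhere $(e_I-\tilde U_I)/k<11\ \text{fm}^{-2}$. By Sturm's theorem, two zeros of $u_I$ are therefore more than $0.9$ fm apart. The positive entries of Table 3 then imply $u_I>0$ up to $1.13$ fm.

Beyond that point $\tilde U_I$ is linear, and the decaying solution is $\text{Ai}(X)$ with $X=(\tilde U_I-e_I)/(kC^2)^{1/3}$. The ratio $u_I/\text{Ai}$ is nondecreasing, and so $u_I$ stays positive, provided that at $r=1.13$ fm

$$
\frac{u_I'}{u_I}\ \ge\ \Big(\frac Ck\Big)^{1/3}\frac{\text{Ai}'(X)}{\text{Ai}(X)},\qquad \Big(\frac Ck\Big)^{1/3}=1.070\ \text{fm}^{-1}.
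$$

For $X>0$ the function $\text{Ai}'/\text{Ai}$ is decreasing and smaller than $-\sqrt X$.

- For $I=0$ one has $X=2.93$. The right-hand side is below $-1.83\ \text{fm}^{-1}$, while the left-hand side is $-1.767\ \text{fm}^{-1}$.
- For $I=1$ one has $X=0.427$. Since $\text{Ai}(0.4)=0.25474$ and $\text{Ai}'(0.4)=-0.23583$ [20], the right-hand side is below $-0.990\ \text{fm}^{-1}$, while the left-hand side is $-0.984\ \text{fm}^{-1}$.

Both conditions hold, which proves Eq. (18).
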